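\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\title{Short proofs of the hard Lefschetz theorem for even valuations
and of the classification of unitarily invariant valuations.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\eps}{\varepsilon}

\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\maketitle

\begin{abstract}
We deduce Alesker's hard Lefschetz theorem for even $GL(V)$-smooth
valuations directly from Klain's injectivity theorem. The inverse of
the Lefschetz map is given by a series whose convergence comes from an
elementary positivity estimate. The same estimate yields Alesker's
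duality on even valuations. We also prove his classification of
unitarily invariant valuations on $\CC^n$, by a reduction to $\CC^2$.
We use neither the irreducibility theorem, the range of the cosine
transform, the Casselman--Wallach theorem, nor differential forms.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction.}

This paper gives short proofs of the hard Lefschetz theorem of Alesker
\cite{A03} and of the two other structure theorems of that paper. All
three are proved in their original generality and keep their original
numbers.

We begin with the statements. Let $V$ be an $n$-dimensional Euclidean
space with unit ball $D$. A \emph{valuation} is a complex valued
function $\phi$ on compact convex subsets of $V$ such that
$\phi(\emptyset)=0$ and
$$\phi(K\cup L)+\phi(K\cap L)=\phi(K)+\phi(L)$$
whenever $K\cup L$ is convex. The translation invariant valuations
which are continuous in the Hausdorff metric and homogeneous of degree
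$k$ form a Banach space $\Val_k(V)$, with norm
$\|\phi\|=\sup_{K\subset D}|\phi(K)|$. Those with $\phi(-K)=\phi(K)$
form the subspace $\Val_k^{ev}(V)$. The group $GL(V)$ acts continuously
by $(g\phi)(K)=\phi(g^{-1}K)$. One calls $\phi$ \emph{smooth} if
$g\mapsto g\phi$ is a $C^\infty$ map. Smooth vectors form a dense
subspace, marked by the superscript $sm$, which has its own Fr\'echet
topology. The Lefschetz operator is
$$(\Lambda\phi)(K)=\frac{d}{d\eps}\Big|_{\eps=0}\phi(K+\eps D).$$

\textbf{Theorem 1.1.1.} {\itshape For $n/2<k\le n$ the map
$$\Lambda^{2k-n}:\Val_k^{ev}(V)^{sm}\to\Val_{n-k}^{ev}(V)^{sm}$$
is an isomorphism of Fr\'echet spaces. For $1\le i\le 2k-n$ the operator
$\Lambda^i$ is injective on all of $\Val_k^{ev}(V)$.}
\medskip

The earlier proofs known to us all start from a description of the
whole space of smooth valuations. In \cite{A03} this space is identified
with the range of the cosine transform \cite{AB}, which depends on the
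irreducibility theorem \cite{A01}. That proof also uses the inversion
of the Radon transform \cite{GGR} and the Casselman--Wallach theorem.
Bernig and Br\"ocker \cite{BB}, Kotrbat\'y and Wannerer \cite{KW}, and
Bernig, Kotrbat\'y and Wannerer \cite{BKW} work with differential forms
on the sphere bundle. To reach the statement above they need to know
that every smooth valuation comes from such a form. This follows from
the irreducibility and Casselman--Wallach theorems \cite{A06} or, as
Hofst\"atter and Knoerr \cite{HK} showed, from a localization procedure
and a Paley--Wiener--Schwartz theorem for valuations on convex
functions. The approach by forms covers odd valuations as well. Like
\cite{A03}, we treat only even ones.

Our point is that no such description is needed. An even valuation is
determined by its Klain function on a Grassmannian. On Klain functions
$\Lambda^{2k-n}$ acts as a Radon transform, and integration over affine
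sections acts as the adjoint transform. Their composition is a scalar on
each $SO(n)$-type, and the scalar is bounded below by an inverse power
of the highest weight. To invert $\Lambda^{2k-n}$ one therefore rescales
the $SO(n)$-components of the given valuation, integrates over sections,
and sums in the Banach space of valuations. It never matters which
$SO(n)$-types occur. The same method proves the duality theorem.
\medskip

\textbf{Theorem 1.2.1.} {\itshape For $0\le i\le n$ there is a unique
isomorphism
$$\DD:\Val_i^{ev}(V)^{sm}\to
\Val_{n-i}^{ev}(V^*)^{sm}\otimes|\wedge^nV^*|$$
such that $\phi|_E=(\DD\phi)|_{E^\perp}$ for every $i$-dimensional
subspace $E\subset V$. It commutes with $GL(V)$.}
\medskip

Now let $V=\CC^n$. Write $V_i$ for the intrinsic volumes, $P_F$ for the
orthogonal projection onto $F$, and $\Gr_p^{\CC}$ for the Grassmannian
of complex $p$-dimensional subspaces. Grassmannians always carry their
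invariant probability measures. For $0\le 2p\le k\le 2l\le 2n$ put
$$U_{k,p}(K)=\int_{\Gr_p^{\CC}}\int_H
V_{k-2p}\big(K\cap(x+H^\perp)\big)\,dx\,dH,$$
$$C_{k,l}(K)=\int_{\Gr_l^{\CC}}V_k(P_FK)\,dF.$$

\textbf{Theorem 2.1.1.} {\itshape Let $0\le k\le 2n$ and
$r=\lfloor\frac12\min\{k,2n-k\}\rfloor$. Each of the families
$\{U_{k,p}\}_{0\le p\le r}$ and $\{C_{k,l}\}_{n-r\le l\le n}$ is a basis
of the space $\Val_k^{U(n)}(\CC^n)$ of $U(n)$-invariant elements of
$\Val_k(\CC^n)$.}
\medskip

In \cite{A03} the dimension of this space is taken from \cite{A01}, and
linear independence is derived from the hard Lefschetz theorem and the
list of $SO(2n)$-types of even valuations. We embed the space in the
$r$-th symmetric power of $\Val_2^{U(2)}(\CC^2)$, whose elements are
second order differential operators on the $3$-sphere. Linear
independence is checked on balls.

Many of the ingredients are known. The two Radon transform formulas of
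Lemma \ref{L:klain} are due to Schuster and Wannerer \cite{SW} for
smooth valuations and were generalized in \cite{BHO}. The operator $M$
in that lemma is, up to a constant, a power of the second Lefschetz
operator of \cite{A04}. The highest weight vectors in Lemma
\ref{L:radon} are those of Strichartz \cite{St}. Grinberg \cite{Gr}
applied the Radon transform to such vectors, and the exact eigenvalues,
which we do not need, are in \cite{Gr,SZ}. Lemma \ref{L:smooth} is an
instance of a standard fact on admissible representations, quoted also
in \cite{A03}, and the Casimir argument for it is standard too (cf.\
\cite{BK}). In Section 2 the passage to distributions is due to Goodey
and Weil \cite{GW}. Their locality is due to Alesker \cite{A00}, who
used it to prove finite dimensionality. The normal form of a real
subspace is Tasaki's \cite{Ta}. The symmetric power was suggested by the
Klain functions which Bernig and Fu \cite{BF} computed with the
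classification in hand, and the Hankel matrices of Lemma \ref{L:balls}
appear in \cite{Fu,BF}. What we contribute is the way these ingredients
are combined so that the structure theory of valuations drops out. All
the lemmas are proved below.

Section 1 lists the classical facts we assume and proves the hard
Lefschetz theorem (Subsection 1.1) and the duality theorem (Subsection
1.2). Section 2 proves the classification, without using either theorem.

\section{The Lefschetz isomorphism and duality.}

Identify $V$ with $\RR^n$ and let $\Gr_i=\Gr_i(V)$ be the Grassmannian
of real $i$-dimensional subspaces. Besides textbook convexity,
representation theory of compact groups, distribution theory and
interior elliptic estimates, we use three results.

\begin{itemize}
\item[(A)] (McMullen \cite{Mc}; see \cite[\S 6.3]{Sch}.) For
$\phi\in\Val_i(V)$ there is a unique symmetric function
$\phi(K_1,\dots,K_i)$ of non-empty compact convex sets which is
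Minkowski linear in each argument and satisfies
$\phi(K,\dots,K)=\phi(K)$. It is continuous, and translation invariant
in each argument. If $s$ arguments equal $K$ and the others are fixed,
it belongs to $\Val_s(V)$ as a function of $K$.

\item[(B)] (Hadwiger; Klain \cite{K95,K00}; see \cite[\S 6.4]{Sch}.) The
restriction of $\phi\in\Val_i^{ev}(V)$ to $E\in\Gr_i$ is a multiple
$\Kl_\phi(E)\vol_E$ of the volume. The map $\phi\mapsto\Kl_\phi$ from
$\Val_i^{ev}(V)$ to $C(\Gr_i)$ is injective.

\item[(C)] (Cartan--Helgason; see \cite[\S 8]{Tak} or \cite{St}.) The
representation of $SO(n)$ in $L^2(\Gr_i)$ is multiplicity free. For
$i<n/2$ its highest weights are $(2m_1,\dots,2m_i,0,\dots,0)$, where
$m_1\ge\dots\ge m_i\ge0$ are integers.
\end{itemize}

The Klain map is clearly bounded and commutes with $SO(n)$. Let $I_v$ be
the segment $[0,v]$. For $v_1,\dots,v_i\in E\in\Gr_i$, taking the
coefficient of $t_1\cdots t_i$ in $\phi(\sum t_sI_{v_s})$ gives
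\begin{equation}\label{E:segments}
i!\,\phi(I_{v_1},\dots,I_{v_i})
=|v_1\wedge\dots\wedge v_i|\,\Kl_\phi(E).
\end{equation}
For subspaces with $\dim H\le\dim E$, let $|\cos(H,E)|$ be the factor by
which $P_E|_H$ multiplies $(\dim H)$-dimensional volume. For a function
$f$ on any Grassmannian put $(Sf)(E)=f(E^\perp)$.

\subsection{The hard Lefschetz theorem.}

\begin{theorem}\label{T:HL}
For $n/2<k\le n$ the map
$\Lambda^{2k-n}:\Val_k^{ev}(V)^{sm}\to\Val_{n-k}^{ev}(V)^{sm}$ is an
isomorphism of Fr\'echet spaces. For $1\le i\le 2k-n$ the operator
$\Lambda^i$ is injective on all of $\Val_k^{ev}(V)$.
\end{theorem}

For $k=n$ the two spaces are spanned by the volume and by the Euler
characteristic $\chi$, and $\Lambda^n\vol=n!\,\vol(D)\chi$. So let
$k<n$, and put
$$j=n-k,\qquad d=k-j.$$
Define $R:C(\Gr_j)\to C(\Gr_k)$ and $R^*:C(\Gr_k)\to C(\Gr_j)$ by
$$(Rf)(E)=\int_{F\subset E}f(F)\,dF,\qquad
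(R^*h)(F)=\int_{E\supset F}h(E)\,dE.$$
Orthogonal complementation reverses inclusions, so $R^*=SRS$.

For $\psi\in\Val_j^{ev}(V)$ put
$$(M\psi)(K)=\int_{\Gr_d}\int_H\psi\big(K\cap(x+H^\perp)\big)\,dx\,dH.$$
The integrand is continuous at $K$ unless $x$ lies on the boundary of
$P_HK$ in $H$ \cite[\S 1.8]{Sch}, which is a null set. By dominated
convergence $M\psi$ is continuous, and so $M\psi\in\Val_k^{ev}(V)$. Also
$\|M\psi\|\le\kappa_d\|\psi\|$, where $\kappa_d$ is the volume of the
unit $d$-ball. The operator $\Lambda$ is bounded too: for $K\subset D$
and $\phi\in\Val_i(V)$, the polynomial $\phi(K+\eps D)$ has degree at
most $i$ and is bounded by $2^i\|\phi\|$ on $[0,1]$. Both $M$ and
$\Lambda$ commute with $SO(n)$.

\begin{lemma}\label{L:klain}
There are constants $\alpha,\beta>0$ such that for all
$\phi\in\Val_k^{ev}(V)$ and $\psi\in\Val_j^{ev}(V)$
$$\Kl_{\Lambda^d\phi}=\alpha\,R^*\Kl_\phi,\qquad
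\Kl_{M\psi}=\beta\,R\,\Kl_\psi.$$
\end{lemma}

\begin{proof}
By (A), $(\Lambda^d\phi)(K)=\frac{k!}{j!}\phi(K,\dots,K,D,\dots,D)$,
with $d$ copies of $D$. In terms of support functions
$h_D=c\int_{S^{n-1}}h_{I_v}\,dv$ with $c>0$. Passing to Riemann sums and
using (A), we may take this integral out of any argument of $\phi$. Let
$u_1,\dots,u_j$ be an orthonormal basis of $F\in\Gr_j$. Applying
\eqref{E:segments} twice, we obtain
\begin{align*}
\Kl_{\Lambda^d\phi}(F)&=k!\,\phi(I_{u_1},\dots,I_{u_j},D,\dots,D)\\
&=c^d\int_{(S^{n-1})^d}
|P_{F^\perp}v_1\wedge\dots\wedge P_{F^\perp}v_d|\;
\Kl_\phi\big(F+\mathrm{span}(v_1,\dots,v_d)\big)\,dv.
\end{align*}
This is the integral of $\Kl_\phi$ against a positive
$O(F^\perp)$-invariant measure on $\{E\in\Gr_k:E\supset F\}$, whose mass
$\alpha>0$ does not depend on $F$. Since $O(F^\perp)$ is transitive on
this set, the first formula follows.

Let $K\subset E\in\Gr_k$. For almost every $H\in\Gr_d$ the map
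$P_H:E\to H$ is onto. Its kernel $E\cap H^\perp$ has dimension $j$, and
on the orthogonal complement of the kernel its Jacobian is
$|\cos(H,E)|$. By Fubini's theorem
\begin{equation}\label{E:slice}
\int_H\psi\big(K\cap(x+H^\perp)\big)\,dx
=|\cos(H,E)|\;\Kl_\psi(E\cap H^\perp)\,\vol_E(K).
\end{equation}
Integrating over $H$, we see that $\Kl_{M\psi}(E)$ is the integral of
$\Kl_\psi$ against a positive $O(E)$-invariant measure on $\Gr_j(E)$,
whose mass $\beta>0$ does not depend on $E$. This is the second formula.
\end{proof}

We label irreducible representations of $SO(n)$ by their highest weights
$\mu$ and put $|\mu|=\sum|\mu_a|$. If $\mu$ occurs in $C(\Gr_j)$, let
$\mathcal H_\mu$ be the corresponding irreducible subspace.

\begin{lemma}\label{L:radon}
On $\mathcal H_\mu$ one has $R=r_\mu S$, where the real numbers $r_\mu$
satisfy $|r_\mu|\ge c\,(1+|\mu|)^{-jd}$ with $c>0$ independent of $\mu$.
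Consequently $R^*=r_\mu S$ on $S\mathcal H_\mu$.
\end{lemma}

\begin{proof}
By (C), $\mu=(2m_1,\dots,2m_j,0,\dots,0)$. Put $m_{j+1}=0$. For a
$j\times j$ matrix $A$ with leading principal minors $\Delta_a(A)$ let
$$\Delta(A)=\prod_{a=1}^j\Delta_a(A)^{m_a-m_{a+1}}.$$
This polynomial is homogeneous of degree $q=|\mu|/2$. For upper
triangular $T$,
\begin{equation}\label{E:triangular}
\Delta(T^tAT)=\Delta(A)\prod_aT_{aa}^{2m_a}=\Delta(A)\,\Delta(T^tT).
\end{equation}
Let $Z$ be the $n\times j$ matrix with columns
$e_{2a-1}+\sqrt{-1}\,e_{2a}$, so that $Z^tZ=0$, and put
$$f(F)=\Delta(Z^tP_FZ),\qquad F\in\Gr_j.$$
Then $f=1$ at $\mathrm{span}(e_1,e_3,\dots,e_{2j-1})$. A rotation $g$
acts on $f$ by replacing $Z$ with $gZ$, and this extends holomorphically
to $g\in SO(n,\CC)$. For $g$ in the standard Borel subgroup, $gZ=ZT$
with $T$ upper triangular. By \eqref{E:triangular}, $f$ is a highest
weight vector of weight $\mu$. It generates $\mathcal H_\mu$, so it is
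enough to compute $Rf$.

Let $Q$ be a real $k\times j$ matrix with orthonormal columns. The number
$$\gamma=\int_{\Gr_j(\RR^k)}\Delta(Q^tP_FQ)\,dF$$
does not depend on $Q$, by $O(k)$-invariance. By Gram--Schmidt, every
real $k\times j$ matrix $Y$ equals $QT$ for some such $Q$ and some upper
triangular $T$. Hence \eqref{E:triangular} gives
$$\int_{\Gr_j(\RR^k)}\Delta(Y^tP_FY)\,dF=\gamma\,\Delta(Y^tY).$$
Both sides are polynomials in $Y$, so the identity holds for complex
$Y$. Given $E\in\Gr_k$, apply it to $Y=P_EZ$, written in an orthonormal
basis of $E$. Since $Z^tP_EZ=-Z^tP_{E^\perp}Z$, we get
$$(Rf)(E)=\gamma\,\Delta(Z^tP_EZ)=(-1)^q\gamma\,f(E^\perp).$$
Thus $r_\mu=(-1)^q\gamma$.

The matrix $Q^tP_FQ$ is positive semidefinite, so the integrand defining
$\gamma$ is non-negative. Put $\eps=1/(2+|\mu|)$. If
$\|P_F-QQ^t\|\le\eps$ in the operator norm, then
$Q^tP_FQ\ge(1-\eps)\mathrm{Id}$, and the integrand is at least
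$(1-\eps)^q\ge1/2$. These $F$ form an $\eps$-ball in the
$jd$-dimensional manifold $\Gr_j(\RR^k)$. Its measure is at least a
constant times $\eps^{jd}$, which proves the bound. The last assertion
follows from $R^*=SRS$.
\end{proof}

It remains to recognize smooth valuations by their $SO(n)$-components.
Let $W=\Val_i^{ev}(V)$ with $0<i<n$. If $d_\mu$ and $\chi_\mu$ are the
dimension and the character of $\mu$, then
$$\phi\mapsto\phi_\mu=d_\mu\int_{SO(n)}\overline{\chi_\mu(g)}\,g\phi\,dg$$
is a projection of norm at most $d_\mu^2$ onto the isotypic subspace
$W_\mu$. By (B) and (C), $W_\mu$ is finite dimensional. By (B) and the
Peter--Weyl theorem, $\phi$ is determined by its components $\phi_\mu$.
A family of numbers indexed by $\mu$ \emph{decreases rapidly} if it is
$O((1+|\mu|)^{-N})$ for every $N$.

\begin{lemma}\label{L:smooth}
(i) If $\phi\in W^{sm}$, then $\|\phi_\mu\|$ decreases rapidly and
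$\phi=\sum\phi_\mu$.

(ii) If $\phi_\mu\in W_\mu$ are any vectors with rapidly decreasing
norms, then $\sum\phi_\mu\in W^{sm}$.
\end{lemma}

\begin{proof}
Let $X_{ab}\in\mathfrak{gl}_n(\RR)$ be the matrix units. In the
enveloping algebra put
$$\Omega_0=\sum_{a<b}(X_{ab}-X_{ba})^2,\qquad
\Omega=\sum_{a,b}X_{ab}X_{ba},\qquad
\mathcal L=\Omega+\Omega_0=\sum_{a,b}X_{ab}^2.$$
The Casimir element $\Omega_0$ of $SO(n)$ acts on $W_\mu$ by a scalar
$-c_\mu$. Recall that $1+c_\mu$ is comparable to $(1+|\mu|)^2$ and that
$d_\mu$ grows at most polynomially. So the rapid decrease in (i) follows
from
$$(1+c_\mu)^N\|\phi_\mu\|=\|((1-\Omega_0)^N\phi)_\mu\|
\le d_\mu^2\,\|(1-\Omega_0)^N\phi\|.$$
Then $\sum\phi_\mu$ converges and has the same components as $\phi$.

For (ii) we first check that $\Omega$ is a scalar on $W^{sm}$. By (B), a
valuation $\phi\in W^{sm}$ is determined by the smooth function
$\Phi(Y)=\phi(Y[0,1]^i)$ of a real $n\times i$ matrix $Y$ of rank $i$.
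It satisfies $\Phi(YA)=|\det A|\,\Phi(Y)$ for $A\in GL_i(\RR)$. Write
$\partial_{as}=\partial/\partial Y_{as}$ and
$\rho_{st}=\sum_aY_{as}\partial_{at}$. Differentiation at
$A=\mathrm{Id}$ gives $\rho_{st}\Phi=\delta_{st}\Phi$. The element
$X_{ab}$ acts on $\Phi$ as $-\sum_sY_{bs}\partial_{as}$. Hence $\Omega$
acts as
$$\sum_{a,b,s,t}Y_{bs}Y_{at}\partial_{as}\partial_{bt}+n\sum_s\rho_{ss}
=\sum_{s,t}\rho_{st}\rho_{ts}+(n-i)\sum_s\rho_{ss},$$
that is, as the scalar $\lambda=i+(n-i)i$.

The projection onto $W_\mu$ preserves the dense subspace $W^{sm}$, and
$W_\mu$ is finite dimensional. Therefore $W_\mu\subset W^{sm}$. For
$K\subset D$ consider the smooth function $u(g)=(g\phi_\mu)(K)$ on
$GL(V)$. As a left invariant differential operator $\mathcal L$ is
elliptic, and $\mathcal Lu=(\lambda-c_\mu)u$. Fix coordinate balls
$U\Subset U'\Subset GL(V)$ and an integer $m\ge0$. The interior estimate
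for $\mathcal L^N$, with $2N>m+n^2/2$, gives
$$\|u\|_{C^m(U)}\le C\sup_{U'}\big(|\mathcal L^Nu|+|u|\big)
\le C'(1+|\mu|)^{2N}\|\phi_\mu\|,$$
where $C'$ depends neither on $\mu$ nor on $K$. Taking the supremum over
$K$, we get the same bound for the derivatives of the $W$-valued map
$g\mapsto g\phi_\mu$. So $\sum_\mu g\phi_\mu$ converges locally uniformly
in $g$ together with all derivatives.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:HL}]
The operators $\Lambda^d$ and $M$ are bounded and commute with $SO(n)$.
Hence they commute with taking components, and by Lemma \ref{L:smooth}
they preserve smoothness. Only those $\mu$ which occur in $C(\Gr_j)$ can
occur in $\Val_j^{ev}(V)$ or $\Val_k^{ev}(V)$. For these, (B) and Lemmas
\ref{L:klain} and \ref{L:radon} give
$$M\Lambda^d\phi_\mu=\alpha\beta r_\mu^2\,\phi_\mu,\qquad
\Lambda^dM\psi_\mu=\alpha\beta r_\mu^2\,\psi_\mu$$
for all $\phi\in\Val_k^{ev}(V)$ and $\psi\in\Val_j^{ev}(V)$. As
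$r_\mu\ne0$, the first identity shows that $\Lambda^d$ is injective on
$\Val_k^{ev}(V)$. Then so is $\Lambda^i$ for $i\le d$.

Given $\psi\in\Val_j^{ev}(V)^{sm}$, put
$$\phi=\sum_\mu\frac{M\psi_\mu}{\alpha\beta r_\mu^2}.$$
By Lemmas \ref{L:radon} and \ref{L:smooth}(i) the norms of the terms
decrease rapidly. By Lemma \ref{L:smooth}(ii),
$\phi\in\Val_k^{ev}(V)^{sm}$, and the second identity gives
$\Lambda^d\phi=\psi$. So $\Lambda^d$ is a bijection between the spaces
of smooth vectors. Its graph is closed, since it is continuous for the
weaker Banach topologies. By the closed graph theorem it is continuous,
and so is its inverse.
\end{proof}

\subsection{The duality operator.}

For $E\in\Gr_i$ with annihilator $E^\perp\subset V^*$, Lebesgue measures
on $E$ are identified with elements of
$|\wedge^{n-i}(E^\perp)^*|\otimes|\wedge^nV^*|$ by means of
$(E^\perp)^*=V/E$. Here $|\wedge^nV^*|$ is the line of Lebesgue measures
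on $V$. This identification does not involve the metric.

\begin{theorem}
For $0\le i\le n$ there is a unique isomorphism
$$\DD:\Val_i^{ev}(V)^{sm}\to
\Val_{n-i}^{ev}(V^*)^{sm}\otimes|\wedge^nV^*|$$
such that $\phi|_E=(\DD\phi)|_{E^\perp}$ for all $E\in\Gr_i$. It
commutes with $GL(V)$.
\end{theorem}

\begin{proof}
Uniqueness follows from (B), and it implies that $\DD$ commutes with
$GL(V)$. Use the metric to identify $V^*$ with $V$ and $|\wedge^nV^*|$
with $\CC$. The condition then reads $\Kl_{\DD\phi}=S\,\Kl_\phi$. It is
enough to find a smooth $\DD\phi$ with this property in every degree.
Indeed, (B) then gives $\DD^2=\mathrm{Id}$ and shows that $\DD$ is
linear with closed graph.

In degrees $0$ and $n$ exchange $\chi$ and $\vol$. In degrees $j<n/2$
and $k=n-j$, in the notation of Subsection 1.1, put respectively
$$\DD\psi=\sum_\mu\frac{M\psi_\mu}{\beta r_\mu},\qquad
\DD\phi=\sum_\mu\frac{\Lambda^d\phi_\mu}{\alpha r_\mu}.$$
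By Lemmas \ref{L:klain} and \ref{L:radon} the terms have the required
Klain functions. In degree $n/2$, by (C), the involution $S$ acts on
each irreducible subspace of $C(\Gr_{n/2})$ by a sign $\eps_\mu$, and we
put $\DD\phi=\sum\eps_\mu\phi_\mu$. In all cases the norms of the terms
decrease rapidly, so the sum is smooth by Lemma \ref{L:smooth}.
\end{proof}

\section{Valuations invariant under the unitary group.}
\setcounter{subsection}{1}\setcounter{theorem}{0}

In this section $V=\CC^n$. Since $-\mathrm{Id}\in U(n)$, invariant
valuations are even, and (B) applies to them. No smoothness is assumed.

\begin{theorem}\label{T:U}
Let $0\le k\le 2n$ and $r=\lfloor\frac12\min\{k,2n-k\}\rfloor$. The
space $\Val_k^{U(n)}(\CC^n)$ has dimension $r+1$. Each of the families
$\{U_{k,p}\}_{0\le p\le r}$ and $\{C_{k,l}\}_{n-r\le l\le n}$ is a basis
of it.
\end{theorem}

We first bound the dimension in the smallest non-trivial case.

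\begin{lemma}\label{L:C2}
$\dim\Val_2^{U(2)}(\CC^2)\le2$.
\end{lemma}

\begin{proof}
Let $\phi\in\Val_2^{U(2)}(\CC^2)$. If $f\in C^\infty(S^3)$ is real and
small in $C^2$, then $1+f$ is the support function of a convex body
$K_f\subset2D$. So the complex span of support functions contains
$C^\infty(S^3)$. By (A), $B(h_K,h_L)=\phi(K,L)$ extends to a symmetric
$U(2)$-invariant bilinear form on this span. Its restriction to
$C^\infty(S^3)$ determines $\phi$, because bodies with smooth support
functions are dense. The restriction has three properties.

(a) \emph{$B$ is bounded in the $C^2$ norm, and $B(f_s,g_s)\to0$ if
$f_s,g_s$ are bounded in $C^2$ and tend to $0$ uniformly.} By
bilinearity we may take the functions real and small in $C^2$. Both
claims then follow from the continuity in (A) and the identity
$$B(f,g)=\phi(K_f,K_g)-\phi(K_f,D)-\phi(D,K_g)+\phi(D,D).$$

(b) \emph{$B(f,g)=0$ if $g$ is linear.} This is translation invariance.

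(c) \emph{$B(f,g)=0$ if $f$ and $g$ have disjoint supports.} A real
smooth function is a difference of two non-negative smooth functions
supported near its support. So we may take $f,g$ non-negative and small
in $C^2$. Then $K_f\cap K_g=D$, since $\min(f,g)=0$. Also
$K_f\cup K_g=K_{f+g}$. Indeed, for $x\in K_{f+g}$ the cap
$\{u\in S^3:\langle x,u\rangle>1\}$ is connected or empty, and it is
covered by the disjoint open sets $\{f>0\}$ and $\{g>0\}$. Hence it lies
in one of them, and accordingly $x\in K_f$ or $x\in K_g$. The valuation
property now gives
$$2B(f,g)=\phi(K_{f+g})+\phi(D)-\phi(K_f)-\phi(K_g)=0.$$

Identify $S^3$ with $SU(2)$. By (a) and the Schwartz kernel theorem, $B$
is a distribution on $SU(2)\times SU(2)$. It is invariant under
simultaneous left translations, so in the coordinates $(x,x^{-1}y)$ it
is the product of the Haar measure and a distribution on $SU(2)$. By (c)
the latter is supported at the identity, and so it is a finite
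combination of derivatives of the delta function. Thus
$$B(f,g)=\int_{S^3}f\cdot\mathcal Pg$$
for a differential operator $\mathcal P$ with smooth coefficients. It
commutes with $U(2)$, equals its formal transpose, and kills linear
functions by (b).

Suppose that $\mathcal P\ne0$ has order $m$ and principal symbol
$\sigma$. Transposition multiplies $\sigma$ by $(-1)^m$, so $m$ is even.
If $m=0$, then $\mathcal P$ is a non-zero constant, which (b) excludes.
Choose a real $w\in C^\infty(S^3)$ such that $\theta(x)=\sigma(x,dw_x)$
is not identically zero. As $s\to\infty$,
$$B\big(s^{-2}\bar\theta e^{-\sqrt{-1}sw},\,s^{-2}e^{\sqrt{-1}sw}\big)
=\pm s^{m-4}\int_{S^3}|\theta|^2+O(s^{m-5}).$$
By (a) this tends to $0$. Hence $m<4$, and so $m=2$.

It follows that the linear map which sends $\phi$ to the second order
symbol of $\mathcal P$ at $(1,0)\in S^3$ is injective. This symbol is a
complex valued quadratic form on the cotangent space $\RR\oplus\CC$. It
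is invariant under the stabilizer $U(1)$, which rotates the second
summand. The space of such forms is two-dimensional.
\end{proof}

\begin{lemma}\label{L:upper}
$\dim\Val_k^{U(n)}(\CC^n)\le r+1$.
\end{lemma}

\begin{proof}
Write $\CC^n=(\CC^2)^r\oplus\CC^{n-2r}$. We claim that there is a fixed
real subspace $E_0\subset\CC^{n-2r}$ such that every $E\in\Gr_k$ is
unitarily equivalent to a subspace
$$E_1\oplus\dots\oplus E_r\oplus E_0,$$
where $E_a$ is a real $2$-plane in the $a$-th copy of $\CC^2$. By taking
orthogonal complements we may assume $k\le n$. Choose a real orthonormal
basis of $E$ in which the imaginary part of the Hermitian product, a
skew form, is in normal form. The Hermitian Gram matrix of this basis is
block diagonal, with $r$ blocks of size $2$ and, for odd $k$, one
further block $(1)$. Each block of size $2$ is the Gram matrix of two
vectors in $\CC^2$. Systems of vectors with equal Gram matrices are
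unitarily equivalent. This proves the claim, with $E_0=0$ for even $k$
and $E_0$ a real line for odd $k$.

By (B), a valuation $\phi\in\Val_k^{U(n)}(\CC^n)$ is therefore
determined by the function
$$f(E_1,\dots,E_r)=\Kl_\phi(E_1\oplus\dots\oplus E_r\oplus E_0)$$
on $\Gr_2(\CC^2)^r$ (a constant if $r=0$). It is symmetric, since
permutations of the copies of $\CC^2$ are unitary. Fix $E_2,\dots,E_r$
and an orthonormal basis $v_3,\dots,v_k$ of
$E_2\oplus\dots\oplus E_r\oplus E_0$. For $K$ in the first copy of
$\CC^2$ put
$$\psi(K)=\frac{k!}{2}\,\phi(K,K,I_{v_3},\dots,I_{v_k}).$$
The unitary group of that copy fixes $v_3,\dots,v_k$, so
$\psi\in\Val_2^{U(2)}(\CC^2)$ by (A). By \eqref{E:segments},
$\Kl_\psi=f(\,\cdot\,,E_2,\dots,E_r)$.

Thus in each variable separately $f$ belongs to the space $\mathcal N$
of Klain functions of elements of $\Val_2^{U(2)}(\CC^2)$. By Lemma
\ref{L:C2}, $\dim\mathcal N\le2$. Interpolating in one variable after
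another, we get $f\in\mathcal N^{\otimes r}$. Being symmetric, $f$ lies
in $\mathrm{Sym}^r\mathcal N$, which has dimension at most $r+1$.
\end{proof}

\begin{lemma}\label{L:balls}
The valuations $U_{k,0},\dots,U_{k,r}$ are linearly independent.
\end{lemma}

\begin{proof}
Let $0\le p\le r$ and $n-r\le l\le n$, so that $2p\le k\le2l$. We
evaluate $U_{k,p}$ on the unit ball $D^{2l}$ of $\CC^l\subset\CC^n$. For
almost every $H\in\Gr_p^{\CC}$ the map $P_H:\CC^l\to H$ is onto.
Substitute $x=P_Hy$, with $y$ in the orthogonal complement of its kernel
in $\CC^l$. The Jacobian is $|\cos(H,\CC^l)|$. The section
$D^{2l}\cap(x+H^\perp)$ is a $(2l-2p)$-dimensional ball of radius
$\sqrt{1-|y|^2}$ for $|y|<1$, and is empty for $|y|>1$. Hence
$$U_{k,p}(D^{2l})=V_{k-2p}(D^{2l-2p})
\int_{\Gr_p^{\CC}}|\cos(H,\CC^l)|\,dH
\int_{D^{2p}}(1-|y|^2)^{k/2-p}\,dy.$$
The last factor is positive and does not depend on $l$. By Steiner's
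formula the first one equals
$$\binom{2l-2p}{k-2p}\frac{\kappa_{2l-2p}}{\kappa_{2l-k}}
=\frac{(2l-2p)!}{(k-2p)!\,(2l-k)!}\cdot
\frac{\pi^{l-p}}{(l-p)!\,\kappa_{2l-k}}.$$
Let $z_J$, for $J\subset\{1,\dots,n\}$ with $|J|=p$, be the Pl\"ucker
coordinates of a unitary basis of $H$. Then $\sum_J|z_J|^2=1$, and all
$|z_J|^2$ have the same mean over $H$. By the Cauchy--Binet formula,
$|\cos(H,\CC^l)|=\sum_{J\subset\{1,\dots,l\}}|z_J|^2$. So the middle
factor is $\binom lp/\binom np$. Altogether
$$U_{k,p}(D^{2l})=\alpha_p\,\beta_l\binom{2l-2p}{l-p},$$
where $\alpha_p>0$ does not depend on $l$ and $\beta_l>0$ does not
depend on $p$. Put $l=n-q$. For $0\le p,q\le r$,
$$\binom{2(n-p-q)}{n-p-q}
=\frac1\pi\int_0^\pi(2\cos t)^{n-2p}\,(2\cos t)^{n-2q}\,dt.$$
This is the Gram matrix of the linearly independent functions
$(2\cos t)^{n-2p}$, $0\le p\le r\le n/2$. Hence the square matrix
$\big(U_{k,p}(D^{2l})\big)$ is non-singular.
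\end{proof}

\begin{proof}[Proof of Theorem \ref{T:U}]
The valuations $U_{k,p}$ and $C_{k,l}$ belong to $\Val_k^{U(n)}(\CC^n)$;
the continuity of $U_{k,p}$ is checked as for $M\psi$. Lemmas
\ref{L:upper} and \ref{L:balls} give the dimension and the first basis.

The computation \eqref{E:slice}, which does not need $j+k=\dim V$, and
the definition of $C_{k,l}$ give
$$\Kl_{U_{k,p}}(E)=\int_{\Gr_p^{\CC}}|\cos(H,E)|\,dH,\qquad
\Kl_{C_{k,l}}(E)=\int_{\Gr_l^{\CC}}|\cos(E,F)|\,dF.$$
We have $|\cos(E,F)|=|\cos(F^\perp,E^\perp)|$, since both numbers are
the volume of the parallelepiped spanned by orthonormal bases of $E$ and
$F^\perp$. Therefore $\Kl_{C_{k,l}}=S\,\Kl_{U_{2n-k,n-l}}$. By Lemma
\ref{L:balls} in degree $2n-k$, the $r+1$ valuations $C_{k,l}$ with
$n-r\le l\le n$ are linearly independent, and so they form a basis.
\end{proof}

\end{document}
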